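# An Explicit Variance Window for Heterogeneity-Induced Cyclops States in Kuramoto Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a spread of natural frequencies can stabilize cyclops states (two clusters and one solitary oscillator) and two-cluster states in Kuramoto networks with higher-mode coupling. We prove this effect for large networks and find its thresholds. We take a first-harmonic lag near π/2, a second harmonic of order $N^{-1/2}$, and a frequency spread of order $N^{-1}$. In explicit parameter regions, identical oscillators have no stable phase-locked state except complete synchrony. Independent random frequencies with any law of finite variance create exponentially many stable cyclops states when the variance lies in an explicit window. Two-cluster states are stabilized by any positive scaled variance, and this persists in the thermodynamic limit. Neither effect requires inertia. The proofs rest on a reduction with error bounds uniform in $N$, which brings cyclops stability down to a quartic.

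*Introduction.* Disorder can support collective order in oscillator networks. It can suppress spatiotemporal chaos [1] and stabilize synchronous states that are unstable for identical units [2,3]. Recent work relates such effects to non-Hermitian Jacobians [4] and finds them in chimera states [5]. Less is known about patterns with several components. One example is the cyclops state, introduced for identical oscillators in [6]. Its stability and its breathing and switching descendants were studied in [7,8].

Bolotov, Smirnov, Munyayev, Osipov, and Belykh [9] discovered that uniformly distributed frequencies can stabilize cyclops and two-cluster states. Their evidence is numerical, for $N=101$. It is supported by a collective coordinate approximation [10] whose error is not controlled. They conjectured that other unimodal distributions without large outliers behave similarly. Their work gives no proof of the effect, no formula for its thresholds, and no dependence on network size.

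In this Letter, we supply all three for large networks with nearly cosine coupling. The frequency distribution matters only through its variance, so unimodality is unnecessary. We also show that the linear ansatz of [9] is asymptotically exact, and we identify the term that damps the breathing instability. Complete proofs are in the Supplementary Material.

*The network model.* Consider

$$m\ddot\theta_n+\dot\theta_n=\omega_n+\frac1N\sum_{k=1}^N H(\theta_k-\theta_n),\qquad m\ge0. \tag{1}$$

We introduce a small parameter $h>0$ by

$$H(x)=-\cos x+h\,g(x),\qquad \omega_n=h^2w_n,\qquad \mu=mh, \tag{2}$$

where $g$ is a real trigonometric polynomial. Set

$$a=g'(\pi),\qquad c=\tfrac12[g'(0)+g'(\pi)],\qquad b=c-a .$$

The two-harmonic coupling of [9] is $H=\varepsilon_1\sin(x-\alpha_1)+\varepsilon_2\sin(2x-\alpha_2)$. With the time unit chosen so that $\varepsilon_1\sin\alpha_1=1$, it has the form (2), with

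$$hb=\cot\alpha_1,\qquad hc=2\varepsilon_2\cos\alpha_2 .$$

Any fixed inertia, including $m=0$, gives $\mu\to0$ as $h\to0$.

Split the network into clusters $I_\pm$ of sizes $N_\pm$ and $L$ solitary oscillators, which we call eyes. Let $s_n=\pm1$ on $I_\pm$, and let $\langle\cdot\rangle_\pm$ denote cluster averages. We use the coordinates

$$\theta_n=\begin{cases}\Theta+h(y+\xi_n),&n\in I_+,\\ \Theta+\pi+h(-y+\xi_n),&n\in I_-,\end{cases}\qquad \theta_j=\Theta+\phi_j\ \text{ for an eye}, \tag{3}$$

with $\langle\xi\rangle_\pm=0$. Thus $y$ measures the departure from antiphase, and $V_\pm=\langle\xi^2\rangle_\pm$ are the scaled phase variances. For $Z=(y,\phi,\xi)$, define

$$\|Z\|=\max\{|y|,|\phi_j|,|\xi_n|/\rho_n\},\qquad \rho_n=1+|w_n|,\qquad \eta=h\max_n\rho_n .$$

A locked state has constant $Z$ and rotates uniformly. It is *stable* if all characteristic exponents, except the zero exponent of the common phase shift, have negative real parts. It is *unstable* if some exponent has positive real part.

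*Heterogeneity-induced effects.* For cyclops states, take two-harmonic coupling, $N=2K+1$, and $h=N^{-1/2}$. As $N\to\infty$, let $(b,c,\alpha_2,\mu)$ converge to values with $0\le b<c$ and $ac<1$ that belong to one of two cases.

**Case (i).** Here $\alpha_2=0$, $c(c+a)<2$, $\mu[2-(c+a/2)^2]<a/2$, and $(b,\mu)\ne(0,0)$. Define

$$v_1=(b+2z)\Big[\frac1{c+a-2z}-2z\Big],\qquad v_2=1-ac, \tag{4}$$

where $z$ is the unique root in $[0,a/2)$ of

$$z=\mu\Big[\frac{2c}{c+a-2z}-(c+z)^2\Big]. \tag{5}$$

For fixed inertia, $z=0$ and $v_1=b/(2c-b)$.

**Case (ii).** Here $0<\alpha_2<\pi/4$ and $\mu=0$. Put

$$y(\psi)=\frac{c\sin(\psi+\alpha_2)}{\cos\alpha_2},\qquad W(\psi)=c\Big(1-\frac{y^2}{c^2}\Big)^2\Big(\frac{\sin\psi}{y}-a\Big). \tag{6}$$

Assume that $\psi_0=\arctan[ac\tan\alpha_2/(1-ac)]$ is less than $\pi/2-2\alpha_2$. Then $W$ has a unique maximum point $\psi_2$ between these two angles. Assume also that $y(\psi_1)\sin\psi_1=b$ for some $\psi_1\in(\psi_0,\psi_2)$, and set $v_{1,2}=W(\psi_{1,2})$. For every $\alpha_2\in(0,\pi/4)$, these assumptions hold on a nonempty open set of $(b,c)$.

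**Theorem 1 (cyclops states).** In either case $0<v_1<v_2$, and the following statements hold.

**(a)** For identical oscillators and all large $N$, every locked state other than complete synchrony is unstable.

**(b)** Let the $w_n$ be independent, with a common law of finite variance $\sigma^2$, and put $v=\sigma^2/c^2$. Suppose $v_1<v<v_2$. With probability tending to one, a fraction $1-o(1)$ of the $N\binom{2K}{K}$ splits into $I_+$, $I_-$, and one eye carry a stable cyclops state. These states are distinct.

**(c)** Suppose instead that $v>v_2$, or that $0<v<v_1$ in case (i). Fix any $B$. With probability tending to one, for a fraction $1-o(1)$ of the splits, every locked state with $\|Z\|\le B$ and $|\sin\phi|\ge1/B$ is unstable.

Statements (a)–(c) also hold in the marginal case $b=\mu=0$, $c<1$, with $v_1=0$ and $v_2=1-c^2$, provided $m>0$ is fixed and $\alpha_2=0$, $\alpha_1\le\pi/2$ for every $N$.

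Heterogeneity therefore creates about $2^N\sqrt{N/2\pi}$ stable locked states in a network that otherwise has one. For frequencies uniform on $[-\nu,\nu]$, the thresholds are

$$\nu_{1,2}=\frac{c\sqrt{3v_{1,2}}}{N}. \tag{7}$$

For example, $c=1/2$, $b=1/10$, $\alpha_2=0$, and any fixed $m\ge0$ give the window $1/9<v<4/5$.

Two-cluster states do not require $h$ to decrease with $N$.

**Theorem 2 (two-cluster states).** Fix $m\ge0$, any $g$ with $a,c>0$, a number $q$ with $|q|>ac$, and a bounded law for the independent $w_n$ with positive variance. For each sufficiently small $h$, let $N\to\infty$ with $L=0$ and $(N_+-N_-)/N\to qh^2$. Then:

**(a)** For identical oscillators and large $N$, every two-cluster locked state with these cluster sizes is unstable.

**(b)** For the random frequencies, any prescribed split with these sizes carries a stable two-cluster state with probability tending to one.

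The same conclusions hold for $h=N^{-1/2}$, $N_+-N_-=1$, $ac<1$, and any law with finite positive variance.

*Reduction via collective coordinates.* Let $\tau=ht$ and $\mathcal D=\mu\partial_\tau^2+\partial_\tau$. Define

$$q=\frac{N_+-N_-}{Nh^2},\qquad \kappa=\frac1{Nh^2},\qquad \delta=\frac{\langle w\rangle_+-\langle w\rangle_-}{2},\qquad c_\pm=c\pm y .$$

On $I_\pm$, write $\tilde w_n=w_n-\langle w\rangle_\pm$ and $\sigma_\pm^2=\langle\tilde w^2\rangle_\pm$. The reduced system $\mathcal DZ=G_0(Z)$ is

$$\begin{aligned}
\mathcal Dy&=\delta-q-ay-\kappa\sum_j\cos\phi_j+\tfrac14(V_+-V_-),\\
\mathcal D\phi_j&=f(\phi_j)-y\sin\phi_j,\\
\mathcal D\xi_n&=\tilde w_n-c_\pm\xi_n\qquad(n\in I_\pm),
\end{aligned} \tag{8}$$

where $f(\phi)=\frac12[g(-\phi)+g(\pi-\phi)-g(0)-g(\pi)]$.

The linear ansatz $\xi_n=\chi_\pm\tilde w_n$ is invariant under (8), with $\mathcal D\chi_\pm=1-c_\pm\chi_\pm$ and $V_\pm=\sigma_\pm^2\chi_\pm^2$. Every equilibrium with $c_\pm\ne0$ has this form. The frequencies thus enter only through $\delta$ and $\sigma_\pm$.

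With $d_j=f'(\phi_j)-y\cos\phi_j$, put

$$S(\Lambda)=\Lambda+a+\sum_j\frac{\kappa\sin^2\phi_j}{\Lambda-d_j}+\sum_\pm\frac{V_\pm/2}{\Lambda+c_\pm}. \tag{9}$$

The polynomial $P=S\,(\Lambda+c_+)(\Lambda+c_-)\prod_j(\Lambda-d_j)$ is a quartic for a cyclops state. Let $\Sigma$ consist of its roots together with $-c_\pm$, and set

$$\Gamma(Z)=\max_{\Lambda\in\Sigma}\,[\operatorname{Re}\Lambda+\mu(\operatorname{Im}\Lambda)^2].$$

**Theorem 3 (uniform reduction).** Fix $B,\gamma>0$. Suppose that $L$, $\mu$, $|q|$, $\kappa$, $N^{-1}\sum w_n^2$, and the degree and coefficients of $g$ are bounded by $B$. There are constants $\eta_0,C>0$, depending only on $B$ and $\gamma$, such that for $\eta<\eta_0$ and $\|Z\|\le B$:

**(a)** The exact equations are $\mathcal DZ=G(Z)$, where $G-G_0$ and its first two derivatives have norm at most $C\eta$.

**(b)** If $\|G_0(Z)\|\le\eta_0$ and $\operatorname{dist}(0,\Sigma)\ge\gamma$, there is a locked state within $C(\eta+\|G_0(Z)\|)$ of $Z$.

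**(c)** A locked state $Z$ is unstable if $\Gamma(Z)\ge\gamma$ and stable if $\Gamma(Z)\le-\gamma$. In the stable case it attracts every solution $\tilde Z$ with $\|\tilde Z(0)-Z\|+\mu\|\partial_\tau\tilde Z(0)\|\le1/C$.

The low-rank calculation behind (9) follows the approach of Mirollo and Strogatz [11]. The parabolic stability boundary in $\Gamma$ appears in [7]. Coexistence of many locked states under two-harmonic coupling is known in other regimes [12].

Equation (9) explains the stabilization. For one eye, the real and imaginary parts of $S=0$ show that every nonreal zero satisfies

$$2\operatorname{Re}\Lambda=(d-a)-\sum_\pm\frac{V_\pm\,(d+c_\pm)}{2|\Lambda+c_\pm|^2}. \tag{10}$$

The first term is all that remains for clusters of zero width. The second is a damping, since $d,c_\pm>0$ for the states of Theorem 1. A displacement $y$ narrows one cluster and broadens the other, with a lag. The broader cluster contributes less to the first order parameter, and this imbalance pushes $y$ back. Too much width drives $S(0)$ through zero, which gives the upper threshold.

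The cyclops example of [9] has $N=101$, $m=1$, $\alpha_1=1.57$, $\varepsilon_2=0.03$, and $\alpha_2=0.1$. Hence $(b,c,\mu)\approx(0.008,0.600,0.0995)$. Both $\alpha_2$ and $\mu$ are nonzero, so we use (6) and (9) directly, with $\delta=0$ and $\sigma_+=\sigma_-$.

Evaluating these formulas by hand places the oscillatory threshold at $v\approx0.101$, where $\psi\approx0.086$ and $\Lambda\approx-0.069\pm0.83i$. The maximum of $W$ is approximately $0.287$. Equation (7) then gives $[\nu_1,\nu_2]\approx[0.0033,0.0055]$, with no fitted parameter. The interval computed numerically in [9] is $[0.0034,0.0057]$.

*Conclusions.* Frequency heterogeneity provably creates stable cyclops and two-cluster states in the full network. The mechanism is the lagged response of the cluster widths, and it is controlled by the frequency variance alone. The cyclops window has explicit endpoints, both of which are sharp in case (i), in the sense of Theorem 1(c).

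The theorems are asymptotic, and we have not computed the constants needed to certify $N=101$. The lower threshold in case (ii) is sufficient but not claimed to be sharp. The finite endpoints of the two-cluster interval in [9] are not captured at this order. The basin estimate is local, and Theorem 1(a) does not exclude stable nonstationary states.

# Supplementary Material

## I. Detailed derivation of the reduction

We prove Theorem 3(a). Let

$$F(\theta)=\frac1N\sum_kH(\theta_k-\theta),\qquad T_n=\omega_n+F(\theta_n).$$

The change of variables (3) is affine, so (1) gives exactly

$$\mathcal Dy=\frac{\langle T\rangle_+-\langle T\rangle_-}{2h^2},\qquad
\mathcal D\xi_n=\frac{T_n-\langle T\rangle_\pm}{h^2},\qquad
\mathcal D\phi_j=\frac{T_j-\frac12(\langle T\rangle_++\langle T\rangle_-)}{h}. \tag{S1}$$

The phase $\Theta$ does not feed back into these equations. It contributes the exponent $0$ and, if $m>0$, the exponent $-1/m$.

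We estimate the right-hand sides for complex $Z$ with $\|Z\|\le B+2$. All constants depend only on $B$. The hypotheses give

$$h\le\eta,\qquad L/N=O(h^2),\qquad N_\pm/N=\tfrac12+O(h^2),\qquad \langle\rho^2\rangle_\pm=O(1).$$

The offsets $u_n=h(s_ny+\xi_n)$ satisfy $|u_n|=O(h\rho_n)=O(\eta)$. Therefore

$$\langle|u|^2\rangle_\pm=O(h^2),\qquad \langle|u|^3\rangle_\pm=O(h^2\eta),\qquad \langle|u|^4\rangle_\pm=O(h^2\eta^2).$$

Taylor expansion, together with $\langle\xi\rangle_\pm=0$, yields

$$X:=\frac1N\sum_k\cos(\theta_k-\Theta)=h^2[\hat X+O(\eta^2)],\qquad
Y:=\frac1N\sum_k\sin(\theta_k-\Theta)=hy+O(h^2),$$

where $\hat X=q+\kappa\sum_j\cos\phi_j-\frac14(V_+-V_-)$.

The cosine part of $F$ is $-X\cos(\theta-\Theta)-Y\sin(\theta-\Theta)$. At a cluster oscillator it equals

$$-h^2[s_n\hat X+y^2+s_ny\xi_n+O(\eta\rho_n)].$$

For the part involving $g$, expand about $0$ within a cluster and about $\pi$ between clusters. The quadratic remainder is $O(h^3\rho_n^2)=O(h^2\eta\rho_n)$, and the eyes contribute $O(h^3)$. With $\bar g=\frac12[g(0)+g(\pi)]$, this part is

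$$h\bar g-\frac{h^2}{2}\big[g'(0)\xi_n+g'(\pi)(2s_ny+\xi_n)\big]+O(h^2\eta\rho_n).$$

Adding the two parts gives

$$T_n=h\bar g+h^2\big[w_n-s_n\hat X-y^2-as_ny-(c+s_ny)\xi_n+O(\eta\rho_n)\big]. \tag{S2}$$

For any bounded complex $\phi$, the same estimates give

$$F(\Theta+\phi)=h[\bar g+f(\phi)-y\sin\phi+O(h)]. \tag{S3}$$

For an eye, $\omega_j=O(h\eta)$. Substituting (S2) and (S3) into (S1) produces (8) with an error of norm $O(\eta)$. Both vector fields are entire, so Cauchy's estimates bound the first two derivatives of the error on $\|Z\|\le B+1$. The first two derivatives of $G_0$ are bounded there because $\langle\rho^2\rangle_\pm=O(1)$. ∎

## II. Existence and stability of locked states

We prove Theorem 3(b,c). The Jacobian $J_0=DG_0(Z)$ acts by

$$\begin{aligned}
\hat y&\mapsto-a\hat y+\kappa\sum_j\sin\phi_j\,\hat\phi_j+\tfrac12(p_+-p_-),\\
\hat\phi_j&\mapsto d_j\hat\phi_j-\sin\phi_j\,\hat y,\\
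\hat\xi_n&\mapsto-c_\pm\hat\xi_n\mp\xi_n\hat y,
\end{aligned}$$

where $p_\pm=\langle\xi\hat\xi\rangle_\pm$. Eliminating $\hat\xi$ and $\hat\phi$ gives

$$\det(\Lambda-J_0)=(\Lambda+c_+)^{N_+-2}(\Lambda+c_-)^{N_--2}P(\Lambda).$$

Since $N\ge1/(Bh^2)$ is large, the spectrum of $J_0$ is exactly $\Sigma$.

**Resolvent bound.** The variables $(\hat y,\hat\phi_j,p_\pm)$ form a closed system, in which $p_\pm\mapsto-c_\pm p_\pm\mp V_\pm\hat y$. Its matrix has bounded size, bounded entries, and characteristic polynomial $P$. To solve $(\Lambda-J_0)\hat Z=r$, first solve this system by Cramer's rule. Then use

$$\hat\xi_n=\frac{r_n\mp\xi_n\hat y}{\Lambda+c_\pm}.$$

Because $P$ is monic and $\|J_0\|$ is bounded,

$$\|(\Lambda-J_0)^{-1}\|\le C(B,\epsilon)\qquad\text{when }\operatorname{dist}(\Lambda,\Sigma)\ge\epsilon. \tag{S4}$$

**Existence.** Apply (S4) at $\Lambda=0$. For small $\eta_0$, the map $\tilde Z\mapsto\tilde Z-J_0^{-1}G(\tilde Z)$ is a contraction of the ball about $Z$ of radius $2\|J_0^{-1}\|\,\|G(Z)\|$. This proves (b).

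**Linear stability.** At a locked state, $J=DG(Z)=J_0+O(\eta)$. By (S4) and a Neumann series, the spectrum of $J_0+s(J-J_0)$ stays in the $\epsilon$-neighborhood of $\Sigma$ for $0\le s\le1$. By continuity in $s$, each component of that neighborhood contains an eigenvalue of $J$. Each component has diameter at most $2(L+5)\epsilon$.

The exponents in slow time solve $\mu\lambda^2+\lambda=\Lambda$, with $\Lambda$ an eigenvalue of $J$. The imaginary $\lambda$-axis maps onto the curve $\operatorname{Re}\Lambda+\mu(\operatorname{Im}\Lambda)^2=0$. All solutions $\lambda$ have negative real part when this expression is negative, and one has positive real part when it is positive. Choosing $\epsilon$ small in terms of $B$ and $\gamma$ proves both spectral assertions.

**Basin.** Let $E(\tau,\Lambda)$ solve $\mathcal DE=\Lambda E$ with $E(0)=0$ and $\mu E'(0)=1$. For $\mu=0$, take $E=e^{\Lambda\tau}$. For bounded $\Lambda$ with $\operatorname{Re}\Lambda+\mu(\operatorname{Im}\Lambda)^2\le-\gamma/2$,

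$$|E|+\mu|E'|\le Ce^{-\gamma'\tau}$$

for some $\gamma'>0$, uniformly in $0\le\mu\le B$. For small $\mu$, this follows from

$$E=\frac{e^{\lambda_+\tau}-e^{\lambda_-\tau}}{\sqrt{1+4\mu\Lambda}},\qquad \lambda_+=\Lambda+O(\mu),\qquad \mu\lambda_-=-1+O(\mu).$$

For the remaining $\mu$, it follows by compactness.

Cauchy's integral around the $\epsilon$-neighborhood of $\Sigma$ transfers this bound to $E(\tau,J)$. The deviation $U=\tilde Z-Z$ satisfies

$$U(\tau)=(E+\mu E')U(0)+\mu E\,U'(0)+\int_0^\tau E(\tau-s,J)\,O(\|U(s)\|^2)\,ds .$$

Gronwall's inequality gives exponential decay for initial data smaller than a constant independent of $N$. ∎

## III. Cyclops equilibria of the reduced system

For two-harmonic coupling,

$$f(\phi)=-\frac{c\sin\phi\cos(\phi+\alpha_2)}{\cos\alpha_2}.$$

Call an eye *proper* if $\sin\phi\ne0$. At equilibrium, a proper eye satisfies

$$y=-\frac{c\cos(\phi+\alpha_2)}{\cos\alpha_2},\qquad d=\frac{c\sin\phi\sin(\phi+\alpha_2)}{\cos\alpha_2}.$$

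If $|y|\le c$, then $\phi\in(0,\pi-2\alpha_2]$ modulo $\pi$. Hence

$$d>0\quad\text{for every proper eye with }|y|\le c. \tag{S5}$$

Now take one proper eye, $\kappa=1$, $q=\delta=0$, and $\sigma_\pm=\sigma>0$. Since $c_\pm^2V_\pm=\sigma^2$, we have $|y|\ne c$. If $|y|>c$, then $\Gamma>0$. We therefore assume $|y|<c$.

After exchanging the cluster labels if necessary, write $\phi=\pi/2+\psi$ with $-\pi/2<\psi<\pi/2-2\alpha_2$. Then $y=y(\psi)$ as in (6), and

$$d=c-y\sin\psi,\qquad y'(\psi)=\frac{d}{\cos\psi}.$$

The remaining equilibrium equation is

$$\Psi(\psi):=\sin\psi-ay-\frac{\sigma^2cy}{(c^2-y^2)^2}=0. \tag{S6}$$

For $y\neq0$, we have $\Psi=c^3y\,(W-v)/(c^2-y^2)^2$. Direct differentiation gives $\Psi'=-d\,S(0)/\cos\psi$. At an equilibrium with $y\ne0$, it follows that

$$\operatorname{sign}S(0)=-\operatorname{sign}(yW'). \tag{S7}$$

If $S(0)>0$, then $S$ has a zero in $(0,d)$, because $S\to-\infty$ as $\Lambda\uparrow d$. In that case $\Gamma>0$.

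**Case (i).** Here $W=(1-ac)(1-y^2/c^2)^2$, so $yW'<0$ for $y\ne0$. All such equilibria have $\Gamma>0$. The remaining equilibrium is $y=\psi=0$. It has $d=c_\pm=c$, $V_\pm=v$, and $P=(\Lambda+c)Q$, where

$$Q(\Lambda)=\Lambda^3+a\Lambda^2+(1+v-c^2)\Lambda+c(v_2-v).$$

For $v>v_2$, $Q$ has a positive root. At the two ends of $[0,v_2]$,

$$Q|_{v=0}=(\Lambda+c)(\Lambda^2-b\Lambda+1-ac),\qquad
Q|_{v=v_2}=\Lambda\,[\Lambda^2+a\Lambda+2-c(c+a)].$$

The first factorization gives $\Gamma>0$ at $v=0$, unless $b=\mu=0$. The assumptions of case (i) put both roots of the second quadratic strictly on the stable side. Its accompanying zero root becomes negative when $v$ decreases from $v_2$. Thus $\Gamma<0$ just below $v_2$.

Suppose $\Gamma=0$ for some $v\in[0,v_2)$. Since $Q(0)>0$, there is a pair of roots $-z\pm i\zeta$ with $\zeta\ne0$ and $z=\mu\zeta^2$. The third root is $2z-a$. It is negative because $Q(0)>0$, so $0\le z<a/2$. The identities $Q(c)=2c$ and $Q(-c)=-2cv$ read

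$$(c+a-2z)[(c+z)^2+\zeta^2]=2c,\qquad (b+2z)[(c-z)^2+\zeta^2]=2cv .$$

The first gives (5), and the second then gives $v=v_1$.

It remains to check that (5) has a unique root in $[0,a/2)$. This is immediate for $\mu=0$. For $\mu>0$, the right side minus the left side has the following signs:

- negative as $z\to-\infty$;
- positive at $z=0$;
- negative at $z=a/2$;
- positive as $z\uparrow(c+a)/2$.

Clearing the denominator gives a cubic, so each of the three intervening intervals contains exactly one root.

By continuity, $\Gamma>0$ on $[0,v_1)$ and $\Gamma<0$ on $(v_1,v_2)$, with $0<v_1<v_2$. If $b=\mu=0$, the only possible zero of $\Gamma$ is $v_1=0$. Then $\Gamma<0$ on all of $(0,v_2)$.

**Case (ii).** We use the identities

$$1-\frac{y^2}{c^2}=\frac{\cos\psi\cos(\psi+2\alpha_2)}{\cos^2\alpha_2},\qquad
\frac{c\sin\psi}{y}=\cos^2\alpha_2-\sin\alpha_2\cos\alpha_2\cot(\psi+\alpha_2).$$

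They show that $W$ is positive and strictly log-concave on $(\psi_0,\pi/2-2\alpha_2)$ and vanishes at both ends. Its maximum point $\psi_2$ is therefore unique.

There are no equilibria with $-\alpha_2\le\psi\le\psi_0$. At an equilibrium with $\psi<-\alpha_2$, both positive factors of $W$ are increasing and $y<0$. By (S7), it has $\Gamma>0$. Hence every equilibrium with a proper eye has $\Gamma>0$ when $v>v_2$.

For $v_1<v<v_2$, choose $\psi\in(\psi_1,\psi_2)$ with $W(\psi)=v$. Then $S(0)<0$ by (S7). Since $y\sin\psi$ is increasing, $d-a=b-y\sin\psi<0$.

For a nonreal zero of $S$, define

$$\beta_0=\frac{\cos^2\psi}{|\Lambda-d|^2},\qquad \beta_\pm=\frac{V_\pm}{2|\Lambda+c_\pm|^2}.$$

The imaginary part of $S=0$ gives $\beta_0+\beta_++\beta_-=1$. The real part then gives

$$2\operatorname{Re}\Lambda+a-\beta_0d+\beta_+c_++\beta_-c_-=0.$$

This is (10), so $\operatorname{Re}\Lambda<0$.

For real $\Lambda>d$, $S$ is positive, and $P(d)\ne0$. Also, $S(0)<0$ implies $\cos^2\psi>ad>d^2$. Therefore $S'<1-\cos^2\psi/d^2<0$ on $[0,d)$, and $S$ has no zero there. Thus $\Gamma<0$.

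Finally, $\psi_0$ and $\psi_2$ depend only on $ac$ and $\alpha_2$. The function $y\sin\psi/c$ increases and takes values in $(0,1)$ on $(\psi_0,\psi_2)$. We can first choose $ac$ small and then choose $b/c$ in this range of values. This shows that case (ii) is nonempty for every $\alpha_2\in(0,\pi/4)$.

## IV. Random frequencies

We prove Theorem 1(b,c). Finite variance gives

$$\Pr\big(\max_n|w_n|>\epsilon\sqrt N\big)\le\epsilon^{-2}\,\mathbb E\big[w^2;\,|w|>\epsilon\sqrt N\big]\to0 .$$

Thus $\eta\to0$ in probability. For a fixed split, the law of large numbers gives $\delta\to0$ and $\sigma_\pm\to\sigma$. It also bounds $N^{-1}\sum w_n^2$ with probability tending to one.

Consider any deterministic sequence with these properties.

For (b), take $(y,\phi)$ from the stable equilibrium of Sec. III and put $\xi_n=\tilde w_n/c_\pm$. Then $\|Z\|$ is bounded, $\|G_0(Z)\|\to0$, and $\Gamma(Z)$ has a negative limit. Theorem 3(b) supplies a locked state at distance $o(1)$. Since $\Gamma$ is continuous in $(y,\phi,V_\pm)$ and the parameters, Theorem 3(c) shows that this state is stable.

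Its clusters have width $O(\eta)$, and $\phi$ tends to a point of $(0,\pi)$. The split can therefore be read off from the state, so different splits give different states.

For (c), take any sequence of locked states with $\|Z\|\le B$ and $|\sin\phi|\ge1/B$. Theorem 3(a) gives $c_\pm\xi_n=\tilde w_n+O(\eta\rho_n)$, and hence $c_\pm^2V_\pm\to\sigma^2$. Every limit point of $(y,\phi,V_\pm)$ is therefore one of the equilibria of Sec. III. All of them have $\Gamma>0$ in the stated ranges of $v$. The states are unstable for large $N$.

In either case, the probability that a fixed split fails tends to zero. This probability is the same for all splits, so the expected fraction of failing splits tends to zero. Markov's inequality completes the proof. ∎

## V. Identical oscillators

We prove Theorem 1(a). Set $w_n=0$. Suppose that, along a sequence $N\to\infty$, there are nonsynchronous locked states that are not unstable. We pass to subsequences as needed.

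The phase Jacobian has entries

$$N^{-1}H'(\theta_k-\theta_n)+\delta_{nk}F'(\theta_n).$$

If $F$ is constant, its trace is $H'(0)=h(b+c)>0$, and the state is unstable. Thus $F$ is a nonconstant trigonometric polynomial of degree at most two. All phases lie in one level set of $F$, which has at most four points.

Call a group of at least two coincident phases a cluster. A cluster at $\theta$ contributes the eigenvalue $F'(\theta)$, so it must have $F'(\theta)\le0$.

There are at most two clusters. Indeed, if the level set has four points, they are simple and their slopes alternate. If it has three points, one is double and the other two have opposite slopes.

Let $R_1=N^{-1}\sum_ke^{i\theta_k}$.

**Suppose $|R_1|$ stays away from zero.** Then

$$F=-|R_1|\cos(\theta-\arg R_1)+O(h)\quad\text{in }C^2 .$$

This function has exactly two critical points. A level set has at most two points, and two distinct points have strictly opposite slopes. The state must therefore consist of one cluster and one singleton.

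Their phase difference $x\ne0$ obeys $m\ddot x+\dot x=A(x)$, where

$$A(x)=\frac{N-1}{N}[H(-x)-H(0)]+\frac1N[H(0)-H(x)]=1-\cos x+O(h)$$

in $C^2$. We have $A(0)=0$ and $A'(0)=-H'(0)<0$. The only other zero of $A$ has positive slope, so the state is unstable. This is a contradiction.

**Suppose $R_1\to0$.** Then there are two clusters and at most two singletons. The cluster fractions $n_\pm=N_\pm/N$ tend to $1/2$. Place the clusters at $0$ and $\Delta$, so that $\Delta\to\pi$. Their slopes are

$$F'(0)=-n_-\sin\Delta+O(h),\qquad F'(\Delta)=n_+\sin\Delta+O(h). \tag{S8}$$

Both are nonpositive, so $\Delta=\pi+O(h)$. Since $H'(\pi)=O(h)$, the locking condition gives

$$0=F(0)-F(\Delta)=(n_+-n_-)[H(0)-H(\pi)]+O(h^2).$$

Thus $q=N_+-N_-$ is bounded, and so is $y$. Theorem 3 now applies. A subsequence converges to an equilibrium of (8) with $V_\pm=0$ and $\Gamma\le0$. In particular, $|y|\le c$.

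Each improper eye has $\cos\phi_j=\pm1$. Absorbing these terms into $q$ gives

$$ay+q'+\sum_{\text{proper}}\cos\phi_j=0,$$

where the integer $q'$ has the parity of $N$ minus the number of proper eyes. There are three possibilities.

1. *No proper eye.* Then $q'$ is odd, but $|q'|=|ay|\le ac<1$. This is impossible.

2. *Two proper eyes.* By (S5), $d_1,d_2>0$. If they differ, $S$ has a zero between them, because both residues are positive. If they coincide, $P(d_1)=0$. Either way, $\Gamma>0$.

3. *One proper eye.* Then $q'$ is even and $|q'|\le ac+1<2$, so $q'=0$. Up to exchanging the clusters, $\sin\psi=ay(\psi)$. Its unique solution is $\psi=0$ in case (i) and $\psi=\psi_0$ in case (ii). The polynomial $P$ has the factor $(\Lambda+a)(\Lambda-d)+\cos^2\psi$. In case (i), Sec. III gives $\Gamma>0$. In case (ii), the two roots have sum $d-a=b-y(\psi_0)\sin\psi_0>0$, so again $\Gamma>0$.

Each possibility is contradictory.

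**The marginal case.** Only the third possibility remains, with $y\to0$ and $\phi\to\pi/2$. By (S3) and Cauchy's estimates, $F(\Theta+\cdot)/h$ converges in $C^1$ to $\bar g+f$. This limit has nonzero slope at $0$ and $\pi$. No singleton can therefore approach a cluster, and the group sizes are exactly $K,K,1$.

Theorem 3(a) gives $y+c\cos\phi=O(h)$ and $ay+\cos\phi=O(h)$. Hence $y$ and $\cos\phi$ are both $O(h)$.

The Jacobian of the three group phases has trace $-\sum_{i\ne j}n_jH'(\theta_j-\theta_i)$, where $n_j$ are the group fractions and

$$H'(x)=\sin x+hb\cos x+hc\cos2x .$$

Here $b\ge0$ and $c$ take their finite-$N$ values. The cluster–cluster terms contribute $h(b-c)+O(h^3)$. The eye–cluster terms contribute $hc+O(h^3)$.

The two nonzero scaled eigenvalues tend to $\pm i\sqrt{1-c^2}$, and their real part is therefore $b/2+O(h^2)$. Consequently,

$$\operatorname{Re}\Lambda+\mu(\operatorname{Im}\Lambda)^2=\frac b2+mh\,[1-c^2+o(1)]+O(h^2)>0 .$$

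This state is also unstable. Complete synchrony is stable in all cases because $H'(0)>0$. ∎

## VI. Two-cluster states

We prove Theorem 2.

**Identical oscillators.** Consider a two-cluster state that is not unstable. Equation (S8) holds for any $g$ and forces $\sin\Delta=O(h)$.

If $\Delta=O(h)$, then $F=-\cos\theta+O(h)$ in $C^2$. The two clusters have strictly opposite slopes, so one is unstable. If $\Delta=\pi+O(h)$, Theorem 3(a) gives $ay=-q+O(h)$. Since $|q|>ac$, one of the numbers $-c_\pm$ is positive and bounded away from zero. Theorem 3(c) gives instability. This proves (a).

**Heterogeneous oscillators.** For $L=0$ and $\sigma_\pm>0$, the equilibrium equation is

$$\delta-q-ay+\frac{\sigma_+^2}{4(c+y)^2}-\frac{\sigma_-^2}{4(c-y)^2}=0 .$$

On $(-c,c)$, the left side decreases strictly from $+\infty$ to $-\infty$. It has exactly one zero there, and $c_\pm>0$ at that zero. For $\operatorname{Re}\Lambda\ge0$, Eq. (9) gives $\operatorname{Re}S(\Lambda)\ge a>0$. Thus $\Gamma<0$ at $\mu=0$, and by continuity also for small $\mu$.

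For a bounded frequency law, $\eta=O(h)$ and $\mu=mh$, uniformly in $N$. Fix $h$ small enough for Theorem 3. As $N\to\infty$, we have $\kappa\to0$, while $\delta\to0$ and $\sigma_\pm\to\sigma$ in probability. Applying Theorem 3(b,c) as in Sec. IV proves (b).

For $h=N^{-1/2}$ and $N_+-N_-=1$, we have $q=\kappa=1$. The same argument applies, with $\eta\to0$ supplied by the finite-variance estimate of Sec. IV. ∎
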